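\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title{A short proof of CUSUM optimality for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figueroa-L\'opez and \'Olafsson proved that the CUSUM procedure is optimal in Lorden's sense for detecting a change in the law of a L\'evy process. They solve an optimal stopping problem on a time grid and then use fluctuation theory to pass to the limit. We prove the same theorem directly in continuous time, from the strong Markov property and Bayes' formula. A competing rule is compared with a CUSUM procedure started at an arbitrary stopping time from an arbitrary level. The comparison yields an inequality $m+w\leq\max(m,w)$ between two real numbers, from which optimality follows. The argument needs no discretization, optimal stopping theory or stochastic calculus, and treats all L\'evy processes alike.
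\end{abstract}

\maketitle

\section{Introduction}

In quickest detection, an observer watches a random process whose law changes at an unknown time, and has to raise an alarm soon after the change while keeping false alarms rare. Lorden's formulation \cite{Lorden} asks for the stopping time with the smallest worst-case expected delay, among those whose mean time to a false alarm is at least a given number. The purpose of this note is to give a short solution of this problem for L\'evy processes.

For independent observations in discrete time, the answer is the CUSUM rule of Page \cite{Page}. Its optimality was obtained asymptotically by Lorden and exactly by Moustakides \cite{M86}. Ritov \cite{Ritov} found a second proof, in which CUSUM appears as a Bayes rule against a suitable random change-point.

In continuous time, Beibel \cite{Beibel} and Shiryaev \cite{Shiryaev} settled the case of a Brownian motion that acquires a drift. With suitably modified criteria, optimality was later proved for It\^o processes by Moustakides \cite{M04}, for general continuous processes by Chronopoulou and Fellouris \cite{CF}, and for doubly stochastic Poisson processes by El Karoui, Loisel and Salhi \cite{ELS}. These last three papers apply stochastic calculus to explicit or semi-explicit formulas for the mean run lengths of CUSUM.

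The theorem for general L\'evy processes is due to Figueroa-L\'opez and \'Olafsson \cite{FO}, and theirs is the only proof of it that we know. They first restrict the change-point and the alarm to a grid and adapt the method of \cite{M86}. This involves a Snell envelope, renewal estimates for the value function, and a continuity argument that matches a Lagrange multiplier to the barrier. They then refine the grid. For that step they analyze how a reflected L\'evy process crosses a level, distinguishing creeping from jumping and treating compound Poisson processes and atoms of the L\'evy measure separately.

Our proof has two steps. The first, Lemma \ref{lem:comp}, compares a rule $T$ with a CUSUM procedure started at a stopping time $\sigma\leq T$ from a level $x$, up to the earlier of the two alarms. The second takes suprema over $x$ and $\sigma$. This reproduces the two quantities that bound the other side of the comparison, so the estimate closes on itself. No regularity of the run lengths as functions of $x$ is needed, and it does not matter how the barrier is crossed. Like \cite{FO}, we obtain no formulas for the run lengths.

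Several ingredients are borrowed. Averaging Lorden's bound over the times at which the likelihood ratio reaches a new minimum is the idea behind the lower bounds of \cite{M86,M04} and the random change-points of \cite{Ritov,Beibel}. A Lagrange multiplier is used in \cite{M86}, and the minimum of $T$ and a CUSUM time in \cite{M04}. CUSUM procedures with a head start go back to Lucas and Crosier \cite{LC}, and our choice of the multiplier as an extremal ratio was suggested by the Gittins index \cite{Gittins}. What we believe to be new is the comparison for all pairs $(\sigma,x)$, together with the closing argument that replaces optimal stopping theory.

Section \ref{sec:frame} sets up the model. Section \ref{sec:lorden} briefly recalls the discrete-time method, and then states and proves the theorem. One routine lemma is proved in the appendix.

\section{Probabilistic framework}\label{sec:frame}

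Let $X$ be the canonical process on the space of c\`adl\`ag real paths. Let $\P_\infty$ and $\P_0$ be two distinct laws under which $X$ is a L\'evy process; they describe $X$ before and after the change, respectively. For $0<\tau<\infty$, the law $\P_\tau$ agrees with $\P_\infty$ up to time $\tau$, and makes $(X_{\tau+t}-X_\tau)_{t\geq0}$ independent of the past, with law $\P_0$. Expectation under $\P_\tau$ is written $\E_\tau$.

We assume that $\P_0$ and $\P_\infty$ are equivalent on every finite time interval. By \cite[Thm.\ 33.1]{Sato}, this is exactly what conditions (i)--(iii) on the generating triplets in \cite[Sec.\ 2]{FO} express. The filtration $(\F_t)_{t\geq0}$ is the right-continuous one generated by $X$, augmented by the null sets of all finite horizons.\footnote{These null sets are common to all the measures. On the infinite horizon, $\P_0$ and $\P_\infty$ are mutually singular.} Thus, for random variables determined by a bounded stopping time, ``almost surely'' means the same under $\P_0$ and $\P_\infty$. We omit these words below.

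By \cite[Thm.\ 33.2]{Sato}, the likelihood ratio has the form
\[
L_t:=\frac{d\P_0|_{\F_t}}{d\P_\infty|_{\F_t}}=e^{U_t},\qquad t\geq0,
\]
where $U$ is a real-valued L\'evy process relative to $(\F_t)_{t\geq0}$ under both measures. In particular, $L$ is positive and c\`adl\`ag, and $L_0=1$. We use two standard facts about bounded stopping times $\sigma\leq\rho$. The first is the \emph{strong Markov property} \cite[Sec.\ 40]{Sato}: under each of $\P_0$ and $\P_\infty$, the process $(L_{\sigma+t}/L_\sigma)_{t\geq0}$ is independent of $\F_\sigma$ and distributed as $L$. The second is \emph{Bayes' formula}: for $\F_\rho$-measurable $Y\geq0$,
\begin{equation}\label{bayes}
\E_0(Y\mid\F_\sigma)=\E_\infty\Big(Y\,\frac{L_\rho}{L_\sigma}\Bigm|\F_\sigma\Big).
\end{equation}

The measures $\P_\tau$ can be expressed through the other two. Let $\tau\leq t<\infty$, and let $Y\geq0$ be $\F_t$-measurable. Under both $\P_\tau$ and $\P_0$, the increments of $X$ after $\tau$ are independent of $\F_\tau$ and have law $\P_0$, so
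\begin{equation}\label{tauzero}
\E_\tau(Y\mid\F_\tau)=\E_0(Y\mid\F_\tau).
\end{equation}
Since $\P_\tau=\P_\infty$ on $\F_\tau$, \eqref{bayes} and \eqref{tauzero} give $\E_\tau(Y)=\E_\infty(YL_t/L_\tau)$. Hence the density of $\P_\tau$ with respect to $\P_\infty$ on $\F_t$ is $L_t^{(\tau)}=L_t/L_\tau$.

\section{Lorden's change-point problem}\label{sec:lorden}

\subsection{Discrete time}

We recall the classical method for comparison only; nothing in this subsection is used in the proof. For independent observations with likelihood ratios $\ell_1,\ell_2,\dots$, the CUSUM statistic is given by $\hat S_0=0$ and $\hat S_k=(\hat S_{k-1}\vee1)\ell_k$. Moustakides \cite{M86} averages the delays after time $k$ with the weights $(1-\hat S_k)^+$, and so bounds the worst-case delay of a stopping time $T$ from below by
\[
\E_\infty\Big(\sum_{k<T}(\hat S_k\vee1)\Big)\Big/\,\E_\infty\Big(\sum_{k<T}(1-\hat S_k)^+\Big).
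\]
He then solves two optimal stopping problems to show that CUSUM optimizes both the numerator and the denominator when $\E_\infty(T)$ is fixed. We keep a version of the averaging and dispense with the second stage.

\subsection{Continuous time}

Lorden's delay of a stopping time $T$ with values in $[0,\infty]$ is
\begin{equation}\label{delay}
d^c(T):=\sup_{\tau\geq0}\esssup\E_\tau\big((T-\tau)^+\mid\F_\tau\big)
=\sup_{\tau\geq0}\esssup\E_0\big((T-\tau)^+\mid\F_\tau\big).
\end{equation}
The second expression follows by applying \eqref{tauzero} to $(T\wedge n-\tau)^+$ and letting $n\to\infty$. Taking $\tau=0$ shows that $d^c(T)\geq\E_0(T)$.

\begin{thm}[Figueroa-L\'opez and \'Olafsson \cite{FO}]\label{thm:main}
For $h\geq1$, put
\[
S_t:=\sup_{0\leq\tau\leq t}L_t^{(\tau)},\qquad T_h^c:=\inf\{t\geq0:S_t\geq h\},\qquad\gamma:=\E_\infty(T_h^c).
\]
Then $d^c(T_h^c)\leq d^c(T)$ for every stopping time $T$ with $\E_\infty(T)\geq\gamma$.
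\end{thm}

For $h=1$ we have $T_h^c=0$ and there is nothing to prove, so we fix $h>1$. Given a bounded stopping time $\sigma$ and a number $x\geq1$, define the CUSUM process $Z$ \emph{started from $x$ at time $\sigma$}, and its alarm time $R$, by
\begin{equation}\label{Z}
Z_t:=\Big(x\,\frac{L_t}{L_\sigma}\Big)\vee\sup_{\sigma\leq s\leq t}\frac{L_t}{L_s}\quad(t\geq\sigma),
\qquad R:=\inf\{t\geq\sigma:Z_t\geq h\}.
\end{equation}
The process $Z$ is right-continuous, with $Z\geq1$ and $Z_\sigma=x$. For $\sigma=0$, denote the mean run lengths by
\[
\phi(x):=\E_\infty(R),\qquad\psi(x):=\E_0(R).
\]
Both functions are non-increasing and vanish on $[h,\infty)$. The choice $\sigma=0$, $x=1$ gives $Z=S$ and $R=T_h^c$, so $\phi(1)=\gamma$.

If $\theta\geq\sigma$ is a bounded stopping time, then for $t\geq\theta$ the formula for $Z_t$ remains true with $(\theta,Z_\theta)$ in place of $(\sigma,x)$. By the strong Markov property,
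\begin{equation}\label{markov}
\E_\infty(R-\theta\mid\F_\theta)=\phi(Z_\theta),\qquad
\E_0(R-\theta\mid\F_\theta)=\psi(Z_\theta)\qquad\text{on }\{\theta\leq R\}.
\end{equation}
In particular, $\E_0((T_h^c-\tau)^+\mid\F_\tau)=\psi(S_\tau)\one_{\{\tau\leq T_h^c\}}\leq\psi(1)$, with equality at $\tau=0$. Therefore
\begin{equation}\label{cusumdelay}
d^c(T_h^c)=\psi(1).
\end{equation}

We need two lemmas. The first collects routine facts and is proved in the appendix.

\begin{lem}\label{lem:routine}
\hfill
\begin{enumerate}
\item[(i)] For $1\leq x<h$, we have $0<x\psi(x)\leq h\phi(x)<\infty$.
\item[(ii)] If $\sigma\leq T$ are bounded stopping times, then $\E_0(T-\sigma\mid\F_\sigma)\leq d^c(T)$.
\end{enumerate}
\end{lem}

The second compares the run lengths of CUSUM with the remaining run lengths of a bounded stopping time $T$. For stopping times $\sigma\leq T$, the latter are denoted by
\[
\Phi_\sigma:=\E_\infty(T-\sigma\mid\F_\sigma),\qquad\Psi_\sigma:=\E_0(T-\sigma\mid\F_\sigma).
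\]

\begin{lem}\label{lem:comp}
Let $\sigma\leq T$ be bounded stopping times with $d^c(T)\leq\psi(1)$, and let $1\leq x<h$. With $Z$ and $R$ as in \eqref{Z}, put $\rho:=T\wedge R$. Then
\begin{align}
\phi(x)-\Phi_\sigma&=\E_\infty\big(\phi(Z_\rho)-\Phi_\rho\mid\F_\sigma\big),\label{comp1}\\
x\big(\psi(x)-\Psi_\sigma\big)&\leq\E_\infty\big(Z_\rho\,(\psi(Z_\rho)-\Psi_\rho)\mid\F_\sigma\big).\label{comp2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{markov} and Lemma \ref{lem:routine}(i), $R$ is integrable under both measures, and for all stopping times $\theta$ with $\sigma\leq\theta\leq\rho$,
\[
\phi(Z_\theta)-\Phi_\theta=\E_\infty(R-T\mid\F_\theta),\qquad
M_\theta:=\psi(Z_\theta)-\Psi_\theta=\E_0(R-T\mid\F_\theta).
\]
The first identity and the tower property give \eqref{comp1}.

For \eqref{comp2}, the point is that $M_\theta\geq0$ on $\{Z_\theta=1\}$, because $\Psi_\theta\leq d^c(T)\leq\psi(1)$ by Lemma \ref{lem:routine}(ii). Write
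\[
Z_t=A_t\,\frac{L_t}{L_\sigma},\qquad\text{where }A_t:=x\vee\sup_{\sigma\leq s\leq t}\frac{L_\sigma}{L_s}.
\]
For $a>x$, let $\theta_a:=\inf\{t\geq\sigma:L_\sigma/L_t>a\}$ and $B_a:=\{\theta_a\leq\rho\}\in\F_{\theta_a\wedge\rho}$. On $B_a$, the ratio $L_\sigma/L_t$ is at most $a$ before $\theta_a$ and, by right-continuity, at least $a$ at $\theta_a$. Hence $A_{\theta_a}=L_\sigma/L_{\theta_a}$ there, that is, $Z_{\theta_a}=1$. It follows that
\begin{equation}\label{level}
\E_0(\one_{B_a}M_\rho\mid\F_\sigma)=\E_0(\one_{B_a}M_{\theta_a\wedge\rho}\mid\F_\sigma)\geq0.
\end{equation}
Since $\{A_\rho>a\}\subset B_a\subset\{A_\rho\geq a\}$, we have $\int_x^\infty\one_{B_a}\,da=A_\rho-x$. We may integrate \eqref{level} over $a>x$ by Fubini's theorem, because the positive part is integrable: by \eqref{bayes}, and since $\psi$ vanishes on $[h,\infty)$,
\[
\E_0(A_\rho M_\rho^+\mid\F_\sigma)\leq\E_\infty\big(Z_\rho\psi(Z_\rho)\mid\F_\sigma\big)\leq h\psi(1).
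\]
The result is $\E_0((A_\rho-x)M_\rho\mid\F_\sigma)\geq0$. Using \eqref{bayes} once more, we obtain
\[
xM_\sigma=\E_0(xM_\rho\mid\F_\sigma)\leq\E_0(A_\rho M_\rho\mid\F_\sigma)=\E_\infty(Z_\rho M_\rho\mid\F_\sigma),
\]
which is \eqref{comp2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:routine}(i), $\gamma$ is finite and
\[
\lambda^*:=\sup_{1\leq x<h}\frac{x\psi(x)}{\phi(x)}\in(0,h].
\]
We show that every stopping time $T$ with $d^c(T)\leq\psi(1)$ satisfies
\begin{equation}\label{goal}
\E_0(T)\geq\psi(1)+\lambda^*\big(\E_\infty(T)-\gamma\big).
\end{equation}
If also $\E_\infty(T)\geq\gamma$, this gives $d^c(T)\geq\E_0(T)\geq\psi(1)$, which proves the theorem in view of \eqref{cusumdelay}. Since $d^c(T\wedge n)\leq d^c(T)$, monotone convergence reduces \eqref{goal} to the case of bounded $T$.

Fix such a $T$ and a number $0<\lambda<\lambda^*$, and put
\[
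m:=\sup_{1\leq x<h}\big(x\psi(x)-\lambda\phi(x)\big),\qquad
w:=\sup_{\sigma\leq T}\esssup\big(\lambda\Phi_\sigma-h\Psi_\sigma\big),
\]
where $\sigma$ ranges over stopping times. The number $w$ is finite because $T$ is bounded. The definition of $\lambda^*$ and the bound $\phi\leq\gamma$ give
\begin{equation}\label{m}
0<m\leq(\lambda^*-\lambda)\gamma.
\end{equation}

Let $\sigma\leq T$ and $1\leq x<h$. Subtracting $\lambda$ times \eqref{comp1} from \eqref{comp2} yields
\[
\big[x\psi(x)-\lambda\phi(x)\big]+\big[\lambda\Phi_\sigma-x\Psi_\sigma\big]
\leq\E_\infty\Big(\big[Z_\rho\psi(Z_\rho)-\lambda\phi(Z_\rho)\big]+\big[\lambda\Phi_\rho-Z_\rho\Psi_\rho\big]\Bigm|\F_\sigma\Big).
\]
At time $\rho$ one of the two rules stops, so one of the two brackets on the right vanishes. On $\{T<R\}$ we have $\Phi_\rho=\Psi_\rho=0$ and $1\leq Z_\rho<h$, so the second bracket is zero and the first is at most $m$. On $\{R\leq T\}$ we have $Z_\rho\geq h$ by right-continuity, so the first bracket is zero and the second is at most $\lambda\Phi_\rho-h\Psi_\rho\leq w$. Thus
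\begin{equation}\label{key}
\big[x\psi(x)-\lambda\phi(x)\big]+\big[\lambda\Phi_\sigma-x\Psi_\sigma\big]\leq\max(m,w).
\end{equation}
This remains true if $x\Psi_\sigma$ is replaced by the larger quantity $h\Psi_\sigma$. Taking the essential supremum, and then the suprema over $\sigma$ and $x$, we find
\[
m+w\leq\max(m,w).
\]
As $m>0$, the maximum cannot equal $w$, so it equals $m$. Now take $x=1$ and $\sigma=0$ in \eqref{key}. Since $\F_0$ is trivial, \eqref{m} gives
\[
\psi(1)-\lambda\gamma+\lambda\E_\infty(T)-\E_0(T)\leq m\leq(\lambda^*-\lambda)\gamma.
\]
Letting $\lambda\uparrow\lambda^*$ proves \eqref{goal}.
\end{proof}

\begin{rem}
\hfill
\begin{enumerate}
\item[(i)] Because $\lambda^*>0$, inequality \eqref{goal} also solves the dual problem: $T_h^c$ maximizes $\E_\infty(T)$ among all stopping times with $d^c(T)\leq d^c(T_h^c)$.
\item[(ii)] The proof involves $X$ only through the properties of $L$ listed in Section \ref{sec:frame}, so it applies unchanged to L\'evy processes in $\mathbb R^d$. With integer times, and a sum in place of the time integral in the appendix, it also proves the theorem of Moustakides \cite{M86} for equivalent distributions and barriers $h>1$.
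\end{enumerate}
\end{rem}

\appendix
\section{Additional proofs}

\begin{proof}[Proof of Lemma \ref{lem:routine}]
(i) Take $\sigma=0$ in \eqref{Z}. Since $Z_0=x<h$ and $Z$ is right-continuous, $R>0$, and so $\psi(x)>0$. For $t<R$ we have $xL_t\leq Z_t<h$, whence
\[
x\psi(x)=\int_0^\infty x\,\P_0(t<R)\,dt=\int_0^\infty\E_\infty\big(xL_t\one_{\{t<R\}}\big)\,dt\leq h\phi(x).
\]
As the two L\'evy processes have distinct laws, $L_1$ is not constant. It has $\P_\infty$-mean one, so $\P_\infty(L_1\geq c)>0$ for some $c>1$. Choose an integer $n$ with $c^n\geq h$; then $p:=\P_\infty(L_n\geq h)>0$. Under $\P_\infty$, the events $\{L_{kn}/L_{(k-1)n}\geq h\}$, $k\geq1$, are independent and have probability $p$, and the $k$-th of them implies $R\leq kn$. Hence $\phi(x)\leq n/p<\infty$.

(ii) The stopping time $\sigma_n:=2^{-n}\lceil2^n\sigma\rceil$ takes finitely many values. Applying \eqref{delay} on each of the events $\{\sigma_n=\tau\}$ gives $\E_0((T-\sigma_n)^+\mid\F_{\sigma_n})\leq d^c(T)$. Condition on $\F_\sigma\subset\F_{\sigma_n}$ and let $n\to\infty$. Since $(T-\sigma_n)^+\uparrow T-\sigma$, the claim follows by monotone convergence.
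\end{proof}

\end{document}
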